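\documentclass{article}

\usepackage{amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{fait}[lem]{Fact}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\proof}{\noindent{\bf Proof.}~}
\newcommand{\qed}{\ \hfill$\square$\bigskip}
\newcommand{\rk}{\hbox{\rm rk}\,}
\renewcommand{\o}{^\circ}

\title{Cosets, commutators, and generosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jaligot proved that a proper normalizing coset of a definable subgroup cannot be generous in a connected group of finite Morley rank whose generic elements lie in connected nilpotent subgroups. We give a short proof, using one rank inequality and one step of a central series. The consequence for Weyl groups is recovered in the same terms.
\end{abstract}

A definable subset of a group of finite Morley rank is {\em generous} if its conjugates cover a subset of full rank. In a connected reductive algebraic group a maximal torus is generous, while its other cosets in its normalizer, the nontrivial elements of the Weyl group, are not. Cherlin and Jaligot \cite{CJ04} used statements of this kind to control Weyl groups in particular minimal simple configurations. Jaligot then found the general statement, which is the subject of this note.

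\begin{theo}[{Jaligot \cite[Theorem 1]{Jal09}}]\label{Main}
Suppose that $G$ is a connected group of finite Morley rank whose elements generically lie in connected nilpotent subgroups. If $H$ is a definable subgroup of $G$ and $w\in N(H)\setminus H$, then $wH$ is not generous in $G$.
\end{theo}

The proof in \cite{Jal09} starts from a rank formula for the geometry formed by the conjugates of $wH$. If $wH$ is generous, the formula shows that $N\o(wH)=H\o$, that $w$ has finite order modulo $H$, and that a generic element lies in only finitely many conjugates of $wH$. One takes $w$ to be such an element, inside a connected nilpotent subgroup $Q$, and studies the connected normalizer in $Q$ of $\langle w\rangle(H\cap Q)$. Two actions on finite sets, the second adapted from \cite[Fundamental Lemma 3.3]{Jal06}, place this normalizer in $H$. The normalizer condition for nilpotent groups then gives a contradiction.

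That is the only earlier proof of the full statement known to us. A weaker form for groups with solvable local subgroups is in \cite[\S4.2]{DJ12}. The later adaptation of these methods to other dimension functions in \cite{BJO14} keeps the rank formula, the Fundamental Lemma and the normalizer condition.

We look instead at the set of elements which conjugate a given $g$ into $wH$. For generic $g$ this set has rank at most $\rk(H)$. If $g\in wH$ lies in a connected nilpotent subgroup, then a central series of that subgroup supplies enough conjugating elements to exceed this bound. These elements need only keep the single point $g$ inside $wH$, so we never have to show that they normalize $wH$. This removes the geometry of conjugates, the computation of $N\o(wH)$, the finite order of $w$ modulo $H$, the auxiliary group $\langle w\rangle(H\cap Q)$ and the Fundamental Lemma.

Both ingredients are familiar, and our contribution is only to combine them directly. The inequality is a cruder form of the double count in \cite[\S2]{Jal06}, whose geometric version is due to Cherlin. The choice of a term in the central series is the usual first step in proving the normalizer condition.

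The same sets also give a brief derivation of the main application to Weyl groups.

\begin{cor}[{Jaligot \cite[Corollary 2]{Jal09}}]\label{Faithful}
Let $G$, $H$ and $w$ be as in Theorem \ref{Main}, with $H$ connected and generous and $w$ of finite order $n$ modulo $H$. If the $n$-th powers of elements of $H$ form a generic subset of $H$, then $w$ does not centralize $H$.
\end{cor}

\section{Conventions and background}

We write $g^{a}=a^{-1}ga$ and $[g,a]=g^{-1}g^{a}$, and $X^{G}$ for the union of the conjugates of $X$. A definable subset of a definable set $X$ is {\em generic} in $X$ if it has the same rank as $X$. The empty set has rank $-\infty$. Every definable group $K$ has a smallest definable subgroup $K\o$ of finite index, which is connected and is normalized by $N(K)$. Beyond this we use the following basic properties, for which see \cite[Chapters 4 and 5]{BN94}.

\begin{fait}\label{Basic}
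In a group of finite Morley rank, the following hold.
\begin{itemize}
\item[$(1)$]
Let $f:X\to Y$ be a definable map and $r\geq 0$. The set $Y_{r}$ of points whose fiber has rank $r$ is definable, and $\rk(f^{-1}(Y_{r}))=\rk(Y_{r})+r$. The rank of a finite union is the maximum of the ranks.
\item[$(2)$]
In a definable connected subgroup, the intersection of two generic subsets is generic.
\item[$(3)$]
If $A$ and $H$ are definable subgroups, with $A$ connected and $A\not\leq H$, then $\rk(AH)>\rk(H)$.
\end{itemize}
\end{fait}

Item $(3)$ is an instance of $(1)$. The proper definable subgroup $A\cap H$ of $A$ has infinite index, so $AH$ consists of infinitely many cosets of $H$.

The hypothesis of Theorem \ref{Main} is given two readings in \cite{Jal09}. Either every element of some definable generic set lies in a connected nilpotent subgroup, or $G$ is saturated and the realizations of its generic type do. As in that paper, the subgroups may be taken definable, since the definable hull of a connected nilpotent subgroup is again connected and nilpotent. Both readings imply the following property, which is all we use.
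\begin{itemize}
\item[$(*)$]
{\em Every definable generic subset of $G$ meets a definable connected nilpotent subgroup.}
\end{itemize}
In the first reading this is Fact \ref{Basic} $(2)$. In the second, a definable generic set belongs to the unique generic type of $G$ over any small set containing its parameters, and this type is realized by saturation.

\section{Cosets and commutators}

Nilpotence enters only through the following standard observation.

\begin{lem}\label{Central}
Let $Q$ and $H$ be definable subgroups of a group of finite Morley rank, with $Q$ connected and nilpotent and $Q\not\leq H$. Then $Q$ has a definable connected subgroup $A$ such that $A\not\leq H$ and $[Q,A]\leq H$.
\end{lem}
\proof
The terms $1=Z_{0}\leq\cdots\leq Z_{c}=Q$ of the upper central series of $Q$ are definable. Since $Z_{c}\o=Q$, there is an $i$ such that $B=Z_{i}\o$ lies in $H$ and $A=Z_{i+1}\o$ does not. Let $A$ act by conjugation on $Q/B$. For $q\in Q$, the orbit of $qB$ lies in the finite set $qZ_{i}/B$. As $A$ is connected, it fixes $qB$, so $[q,A]\subseteq B\leq H$.
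\qed

\noindent
{\bf Proof of Theorem \ref{Main}.}
Put
$$T(g)=\{a\in G~|~g^{a}\in wH\},\qquad E=\{g\in G~|~\rk(T(g))>\rk(H)\}.$$
The set $E$ is definable, and it is invariant under conjugation because $T(g^{b})=b^{-1}T(g)$. The pairs $(g,a)$ with $a\in T(g)$ are in definable bijection with $wH\times G$, by $(g,a)\mapsto(g^{a},a)$. Counting those with $g\in E$ by Fact \ref{Basic} $(1)$ gives
$$\rk(E)+\rk(H)+1\leq\rk(H)+\rk(G).$$
Thus $E$ is not generic.

Suppose that $wH$ is generous. Then $(wH)^{G}\setminus E$ is generic, so by $(*)$ it contains an element $g$ of a definable connected nilpotent subgroup $Q$. After conjugating $g$ and $Q$, we have $g\in wH$. In particular $g\notin H$, and Lemma \ref{Central} provides a subgroup $A$. For $a\in A$,
$$g^{a}=g[g,a]\in gH=wH.$$
Since $wH=Hw$ is invariant under conjugation by $H$, it follows that $AH\subseteq T(g)$. But $\rk(AH)>\rk(H)$ by Fact \ref{Basic} $(3)$. Hence $g\in E$, a contradiction.
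\qed

The connectedness of $G$ served only to obtain $(*)$. So the proof applies unchanged to a disconnected group $G$, provided that $G\o$ satisfies $(*)$ and contains $wH$. As ranks are preserved in elementary extensions, this also covers \cite[Corollary 9]{Jal09}.

\section{Cosets and powers}

It remains to deduce Corollary \ref{Faithful}. The idea of comparing an element of $wH$ with its $n$-th power is taken from \cite[Lemmas 11 and 12]{Jal09}; see also \cite[\S4]{BJO14}. In our notation the comparison is a single inclusion.

\begin{lem}\label{Powers}
Let $H$ be a definable connected generous subgroup of a group $G$ of finite Morley rank. Let $w\in N(H)$ and $n\geq 1$ be such that $w^{n}\in H$. If $\{x^{n}~|~x\in wH\}$ is generic in $H$, then $wH$ is generous.
\end{lem}
\proof
For $X$ equal to $H$ or to $wH$, put
$$T_{X}(g)=\{a\in G~|~g^{a}\in X\},\qquad X_{0}=\{x\in X~|~\rk(T_{X}(x))=\rk(H)\}.$$
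For $g\in X^{G}$, the set $T_{X}(g)$ is a nonempty union of cosets of $H$, and its rank depends only on the conjugacy class of $g$. This rank therefore equals $\rk(H)$ on $(X_{0})^{G}$ and exceeds $\rk(H)$ on $X^{G}\setminus(X_{0})^{G}$. The latter set is not generic, by the first paragraph of the proof of Theorem \ref{Main}, which applies to any coset of $H$.

If $g\in(X_{0})^{G}$, every conjugate of $g$ lying in $X$ lies in $X_{0}$. Counting the pairs $(g,a)$ with $g^{a}\in X_{0}$ thus gives
$$\rk((X_{0})^{G})+\rk(H)=\rk(X_{0})+\rk(G).$$
Consequently $X$ is generous if and only if $X_{0}$ is generic in $X$.

In particular $H_{0}$ is generic in $H$, and by Fact \ref{Basic} $(2)$ so is its intersection with $\{x^{n}~|~x\in wH\}$. The set $Y=\{x\in wH~|~x^{n}\in H_{0}\}$ maps definably onto this intersection, so it is generic in $wH$. The $n$-th power of every element of $wH$ lies in $H$, whence
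$$T_{wH}(x)\subseteq T_{H}(x^{n}).$$
It follows that $Y\subseteq(wH)_{0}$, and $wH$ is generous.
\qed

\noindent
{\bf Proof of Corollary \ref{Faithful}.}
If $w$ centralizes $H$, then $\{x^{n}~|~x\in wH\}$ is the translate of $\{h^{n}~|~h\in H\}$ by the element $w^{n}$ of $H$, and so is generic in $H$. Lemma \ref{Powers} makes $wH$ generous, contrary to Theorem \ref{Main}.
\qed

\begin{thebibliography}{BJO14}

\bibitem[BJO14]{BJO14}
E.~Baro, E.~Jaligot, and M.~Otero.
Cartan subgroups of groups definable in o-minimal structures.
{\em J. Inst. Math. Jussieu}, 13, 2014. arXiv:1109.4349.

\bibitem[BN94]{BN94}
A.~Borovik and A.~Nesin.
{\em Groups of finite Morley rank}.
Oxford Logic Guides 26. Oxford University Press, 1994.

\bibitem[CJ04]{CJ04}
G.~Cherlin and E.~Jaligot.
Tame minimal simple groups of finite Morley rank.
{\em J. Algebra}, 276(1):13--79, 2004.

\bibitem[DJ12]{DJ12}
A.~Deloro and E.~Jaligot.
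Groups of finite Morley rank with solvable local subgroups.
{\em Comm. Algebra}, 40(3), 2012. arXiv:0802.1394.

\bibitem[Jal06]{Jal06}
E.~Jaligot.
Generix never gives up.
{\em J. Symbolic Logic}, 71(2):599--610, 2006.

\bibitem[Jal09]{Jal09}
E.~Jaligot.
Cosets, genericity, and the Weyl group.
{\em J. Algebra}, 322, 2009. arXiv:0801.2243.

\end{thebibliography}

\end{document}
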